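\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newenvironment{remark}{\vspace{1ex}\noindent{\bf Remark.}\hspace{0.5em}}{\hfill$\Box$\vspace{1ex}}
\newenvironment{restate}[1]{\par\medskip\noindent{\bf Theorem~\ref{#1}.}\itshape}{\par\medskip}

\newcommand{\Tie}{\textsc{One-tie SM}}
\newcommand{\Egal}{\textsc{Egalitarian SM}}
\newcommand{\Part}{\textsc{Stable Partners}}
\newcommand{\Count}{\textsc{\#SM}}
\newcommand{\OV}{\textsc{OV}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\two}{\mathtt{2}}
\newcommand{\st}{\mathord{\star}}
\newcommand{\prob}[3]{\begin{description}\setlength{\itemsep}{0pt}
\item[\normalfont\it Name.]#1\item[\normalfont\it Instance.]#2\item[\normalfont\it Output.]#3\end{description}}

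\title{The Complexity of Choosing and Counting Stable Matchings with Two Preference Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stable marriage instance with $n$ men and $n$ women has a description of
size $O(n)$ if its preferences come from boundedly many lists or attributes.
We study whether the classical quadratic running times can then be improved.
K\"unnemann, Moeller, Paturi and Schneider showed that stability can be
\emph{verified} in subquadratic time in these models, and asked whether
\emph{finding} is harder. Their quadratic lower bounds need $\omega(\log n)$
attributes. Assuming the Strong Exponential Time Hypothesis, we show that with
just two lists per side, or two attributes, no $O(n^{2-\varepsilon})$-time
algorithm can (i) find a super-stable matching when a single pair of people is
tied, (ii) find an egalitarian stable matching, or (iii) list the stable
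partners of one person. The exponent is optimal in each case, and with one list
on either side the problems take linear time. Since a solution to (i) can be
verified in linear time, one tie suffices to separate finding from verifying.
We obtain the same bound for counting, even when there are at most $n$ stable
matchings, and for (i) and (iii) with Euclidean preferences on a line. We do
not determine the complexity of finding an arbitrary stable matching with
strict lists. For that problem, a reduction like ours would refute the
nondeterministic form of the hypothesis.
\end{abstract}

\section{Introduction}

In the \emph{stable marriage problem}, each of $n$ men and $n$ women ranks all
members of the opposite sex. A perfect matching is \emph{stable} unless some
man and woman both prefer each other to their partners, in which case they
\emph{block} it. Gale and Shapley~\cite{GS} showed how to find a stable
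matching in $O(n^2)$ time. Much more can be done in about the same time.
Gusfield~\cite{Gusfield} finds all pairs that occur in stable matchings in
$O(n^2)$ time, and then lists the stable matchings in $O(n)$ time each.
Irving, Leather and Gusfield~\cite{ILG,GI} reduce the search for an
\emph{egalitarian} stable matching, one that minimises the sum of the ranks
that people give their partners, to a flow problem with $O(n^2)$ edges. This
can now be solved in $n^{2+o(1)}$ time~\cite{Flow}. When the lists have ties,
a matching is \emph{super-stable} if there is no man and woman, not matched
together, who each like the other at least as much as their own partner.
Irving~\cite{Irving} finds such a matching, or reports that there is none, in
$O(n^2)$ time.

These bounds are essentially linear in the size of a general instance.
Bhatnagar, Greenberg and Randall~\cite{BGR} introduced models in which
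instances are far smaller. In the \emph{$(k_1,k_2)$-list model} (the notation
is from~\cite{CR}), the men share at most $k_1$ preference lists and the women
share at most $k_2$. In the \emph{$k$-attribute model}, everybody has a
position vector and a preference vector in $\mathbb{R}^k$, and ranks others by
the dot product of this preference vector with their positions, largest first.
In the related \emph{$k$-Euclidean model}, people rank others by distance from
a preference point, nearest first. For fixed parameters, all of these
instances are described by $O(n)$ numbers.

Small descriptions need not give simple instances. Chebolu, Goldberg and
Martin showed that approximate counting is as hard with three attributes as it
is for general marriage instances~\cite{CGM1}, and as hard with four
attributes as it is for general roommate instances~\cite{CGM2}. Cheng and
Rosenbaum~\cite{CR} showed that every finite poset is a rotation poset when
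one side has two lists and the other is unrestricted. These results leave
aside the polynomial-time problems above.

The question of subquadratic algorithms was raised in~\cite{BGR} and taken up
by K\"unnemann, Moeller, Paturi and Schneider~\cite{KMPS}, whose paper is the
closest to ours. They verify stability in $O(kn)$ time with $k$ lists per side
and in $\widetilde O(n^{2-1/(2k)})$ time with $k$ attributes. They find stable
matchings in subquadratic time in some special cases, and they ask whether
finding and verifying are equally hard in these models. Under the Strong
Exponential Time Hypothesis (SETH), they also prove quadratic lower bounds for
finding, for verifying and for recognising stable pairs, provided that the
dimension is $\omega(\log n)$. Hardness of this kind comes from the difficulty
of detecting one pair of vectors with a large dot product. That task stays
hard in very slowly growing dimension~\cite{Chen}, but it is subquadratic in
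every fixed dimension. We know of no earlier quadratic lower bound for the
polynomial-time problems above with a fixed number of attributes, or with a
fixed number of lists on both sides.

Here are the problems that we study. Each can be posed in any of the three
models. Preferences are complete, and are strict unless we say otherwise.

\prob{\Tie.}{A marriage instance in which two designated people of the same
sex may be tied on some lists. There are no other ties.}{A super-stable
matching, or a report that none exists.}

\prob{\Egal.}{A marriage instance.}{An egalitarian stable matching.}

\prob{\Part.}{A marriage instance and a person $z$.}{The set of people who are
matched to $z$ in some stable matching.}

\prob{\Count.}{A marriage instance.}{The number of stable matchings.}

In \Tie\ only one sex has ties in its lists, so super-stability coincides with
strong stability~\cite{Irving}. It amounts to being stable in both of the
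strict instances obtained by resolving the tie in favour of one designated
person or the other. In the list model, a proposed solution can therefore be
checked in linear time by two calls to the verifier of~\cite{KMPS}.

\subsection{Our results}

Call a problem \emph{quadratically hard} if an $O(n^{2-\varepsilon})$-time
algorithm for it, for any $\varepsilon>0$, would refute SETH.

\begin{theorem}\label{thm:main}
\Tie, \Egal\ and \Part\ are quadratically hard in the $(2,2)$-list model.
\end{theorem}

\begin{theorem}\label{thm:count}
\Count\ is quadratically hard in the $(2,2)$-list model, even for instances
with at most $n$ stable matchings.
\end{theorem}

The exponent in Theorem~\ref{thm:count} is optimal for such instances, since
their stable matchings can be listed in $O(n^2)$ time.

\begin{theorem}\label{thm:geo}
\Tie, \Egal\ and \Part\ are quadratically hard in the $k$-attribute and
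$k$-Euclidean models for $k\geq2$. \Tie\ and \Part\ are quadratically hard in
the $1$-Euclidean model.
\end{theorem}

\begin{theorem}\label{thm:easy}
For fixed $k$, all four problems can be solved in $O(n)$ time in the
$(1,k)$-list and $(k,1)$-list models.
\end{theorem}

Writing out the lists in full and applying the general algorithms completes
the classification for the list model.

\begin{corollary}
Assume SETH and fix $k_1,k_2\geq1$. In the $(k_1,k_2)$-list model, the optimal
exponent of the running time for each of \Tie, \Egal\ and \Part\ is $1$ if
$\min(k_1,k_2)=1$, and is $2$ otherwise.
\end{corollary}

Thus one tie makes finding quadratically harder than verifying. The question
in~\cite{KMPS} was posed for weak stability, where ties can be broken
arbitrarily, and we do not decide that version. The following result shows an
obstacle to removing the tie from our lower bound.

\begin{theorem}\label{thm:barrier}
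Fix $k_1,k_2$ and $\gamma>1$. Unless the nondeterministic SETH fails, there is
no deterministic fine-grained reduction, with exponent $\gamma$, from
satisfiability to finding a stable matching in the strict $(k_1,k_2)$-list
model. The same holds for finding the man-optimal stable matching.
\end{theorem}

Our method loosely resembles that of Chebolu, Goldberg and Martin~\cite{CGM2}. They first
decide which rotations (cyclic exchanges of partners) an instance should have,
and then arrange the people along a few coordinates so as to produce them. The
arrangement forces unwanted people high onto the preference lists. This
``noise'' is harmless because the interest is never mutual. Our instances,
with two orders per side, contain similar noise. In their construction each person takes part in two
rotations, so the whole structure has linear size. To obtain a quadratic
bound we re-use the same people many times: successive stable matchings slide
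a long sequence of men past a long sequence of women, and each relative
position carries out a different computation. Comparing two sequences of
vectors at every alignment is familiar from lower bounds for similarity
measures, such as~\cite{BI}.

\section{Fine-grained reductions and orthogonal vectors}\label{sec:fine}

This section collects standard material. Running times refer to a word RAM
with words of logarithmic length. SETH~\cite{IP,IPZ} asserts that there is no
$\delta>0$ such that, for every $k$, satisfiability of $k$-CNF formulas with
$\nu$ variables can be decided in time $O(2^{(1-\delta)\nu})$. Our reductions
start from the orthogonal vectors problem.

\prob{\OV.}{Vectors $\alpha_0,\ldots,\alpha_{N-1}$ and
$\beta_0,\ldots,\beta_{N-1}$ in $\{0,1\}^D$.}{Whether
$\alpha_i\cdot\beta_j=0$ for some $i$ and $j$.}

\begin{theorem}[Williams~\cite{Williams}]\label{thm:ov}
If \OV\ can be solved in time $N^{2-\varepsilon}D^{O(1)}$ for some
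$\varepsilon>0$, then SETH is false.
\end{theorem}

Each of our reductions is deterministic, takes $O(ND^4)$ time, and solves \OV\
with one call to the target problem. By Theorem~\ref{thm:ov}, this proves
quadratic hardness. The randomized form of SETH excludes randomized algorithms
in the same way.

Two further notions are needed only for Theorem~\ref{thm:barrier}. A
\emph{deterministic fine-grained reduction with exponent $\gamma$} from
satisfiability to a problem provides, for each $\varepsilon>0$, a $\delta>0$
and a deterministic algorithm for CNF satisfiability with an oracle for that
problem. If the oracle calls have sizes $n_1,n_2,\ldots$, then both the running
time and $\sum_i n_i^{\gamma-\varepsilon}$ must be at most $2^{(1-\delta)\nu}$
times a polynomial in the length of the formula. The \emph{nondeterministic
SETH} of Carmosino et al.~\cite{NSETH} asserts that there is no $\delta>0$
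such that, for every $k$, unsatisfiable $k$-CNF formulas can be recognised in
nondeterministic time $O(2^{(1-\delta)\nu})$.

\section{Background and definitions}\label{sec:background}

In a $(2,2)$-list instance, a man of \emph{type} $i$ uses the list $L_i$ and a
woman of type $j$ uses the list $R_j$, where $i,j\in\{1,2\}$. Every named set
of people below comes with a fixed order, which is used whenever the set
appears as a block in a list. The Appendix contains a small example.

\subsection{Instances with a common list}

If a matching is stable, then any subset of its pairs is stable in the
instance restricted to the people in those pairs. We combine this with the
following well-known fact (see~\cite{IMS}).

\begin{lemma}\label{lem:serial}
If all men have the same list, then there is exactly one stable matching. It
is obtained by letting the women, in the order of that list, each take her
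favourite among the remaining men.
\end{lemma}

\begin{proof}
The first woman and her favourite man block any matching that separates them.
Remove them and use induction. The resulting matching is stable, since a man
whom a woman prefers to her partner was taken by an earlier woman.
\end{proof}

We also use a counting argument several times.

\begin{lemma}\label{lem:pigeon}
Let $G$ and $G'$ be sets of equal size and opposite sexes, and let $M$ be
stable. Let $p\in G$. Suppose that every member of $G'$ who prefers his or her
partner to $p$ has that partner in $G$. Then $p$ does not prefer all of $G'$
to $M(p)$.
\end{lemma}

\begin{proof}
Otherwise stability would match all of $G'$ into $G\setminus\{p\}$.
\end{proof}

\subsection{Tapes and programs}

\begin{definition}
A \emph{tape} is a word over $\{\one,\two\}$, whose positions are called
\emph{cells}. A \emph{program} is a word over $\{\one,\two,\st\}$, whose
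positions are called \emph{instructions}. In a \emph{run}, the instructions
act from left to right, each taking one cell. An instruction $\one$ or $\two$
takes the leftmost free cell with that letter. A \emph{star} $\st$ takes the
leftmost free cell. The run is \emph{complete} if every instruction finds a
cell and no cell is left over.
\end{definition}

To turn a tape and a program of equal length into a marriage instance, regard
the instructions as men and the cells as women. All men rank the cells from
left to right. A cell with letter $j$ ranks first the instructions equal to
$j$ or $\st$, in program order, and then the other instructions, in program
order. Call this list $\widehat R_j$.

\begin{lemma}\label{lem:run}
A complete run is the unique stable matching of this instance.
\end{lemma}

\begin{proof}
Suppose that the instruction $m$ prefers a cell $v$, with letter $j$, to his
own. The partner of $v$ is a $j$ or a star. If $m$ is neither, then $v$
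prefers her partner. If $m$ is a $j$ or a star, then $v$ was already taken
when $m$ acted, so again she prefers her partner. Uniqueness follows from
Lemma~\ref{lem:serial}.
\end{proof}

At any time in a run, the cells taken are the first $x$ ones and the first $y$
twos, for some $x$ and $y$. We call $x-y$ the \emph{balance}. The
\emph{height} $h(c)$ of the tape is the number of ones minus the number of
twos among its first $c$ cells. A tape is determined by its height function,
which may be any walk with $h(0)=0$ and steps $\pm1$. In particular
$h(c)\equiv c\pmod 2$.

\begin{lemma}\label{lem:star}
Suppose that a star acts when $x$ ones and $y$ twos have been taken and both
letters are still available. It takes a one if $h(x+y+1)>x-y$, and a two if
$h(x+y+1)<x-y$. Equality is impossible. Thus the balance moves one step
towards $h(x+y+1)$.
\end{lemma}

\begin{proof}
The first $x+y+1$ cells contain either at least $x+1$ ones and at most $y$
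twos, or at least $y+1$ twos and at most $x$ ones. These are the two cases.
\end{proof}

We also consider runs that start with the first $x$ ones and the first $y$
twos already taken. The \emph{shift} of such a run is $t=x+y$. Call a program
\emph{plain} if it is a concatenation of stars and blocks $\one\two$. A block
$\one\two$ leaves the balance unchanged, while a star in position $p$ moves it
one step towards $h(t+p)$. We say that the star \emph{reads} this value.

A plain program is specified by its length $\lambda$ and the positions
$p_1<\cdots<p_K\leq\lambda$ of its stars. Any choice with $p_k\equiv k$ and
$\lambda\equiv K\pmod2$ is allowed, since all gaps then have even length.

\section{A construction for showing hardness with two lists}\label{sec:main}

This section proves our main theorem.

\begin{restate}{thm:main}
\Tie, \Egal\ and \Part\ are quadratically hard in the $(2,2)$-list model.
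\end{restate}

We first encode an \OV\ instance in a tape and a program. Then we build a
marriage instance that has one stable matching for each shift.

\subsection{What the tape and program must do}

Write $\ell(t)=t\bmod2$.

\begin{lemma}\label{lem:machine}
From an \OV\ instance we can compute, in $O(ND^4)$ time, an even integer $T$,
a set of $N$ even integers in $[2,T-4]$ called the \emph{aligned} shifts, a
plain program $\Pi$ of even length $\lambda$, and a tape $w$ in which each
letter occurs exactly $J=T+\lambda+5$ times, with the following properties.
Let $F(t,\Delta)$ be the final balance when $\Pi$ runs on $w$ with shift
$t\in[0,T]$ and initial balance $\Delta$.
\begin{enumerate}[(P1)]
\item $h(t)=\ell(t)$ and $h(\lambda+2+t)=\ell(t)+2$ for $0\leq t\leq T$.
\item If $t$ is not aligned, then $F(t,\Delta)=\ell(t)$ for every initial
balance $\Delta$.
\item If $t$ is aligned, then $F(t,\Delta)\in\{0,2\}$ for every initial
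balance $\Delta$, and $F(t,2)=2$.
\item Call $t$ \emph{good} if it is aligned and $F(t,0)=2$. There is a good
shift if and only if the \OV\ instance has an orthogonal pair.
\end{enumerate}
\end{lemma}

The choice of $J$ ensures that both letters are available in $w$ to every
instruction of $\Pi$, and to five further instructions. Hence
Lemma~\ref{lem:star} applies throughout. We prove Lemma~\ref{lem:machine} in
the next two subsections.

\subsection{Testing for orthogonality}

Read the subscripts of the vectors modulo $N$, and set
\[
H=2D+4,\qquad \Lambda=2H+1,\qquad P=2\Lambda(2D+1),\qquad T=NP+4.
\]
The aligned shifts are $P,2P,\ldots,NP$. Begin the tape by setting
$h(c)=\ell(c)$ for $0\leq c\leq T$.

A \emph{command} is a pair of heights, the first odd and the second even, to
be read by two successive stars. We use four commands. Their effects on an
even balance $\Delta\in[0,2D+2]$ follow directly from Lemma~\ref{lem:star}.
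\[
\begin{array}{l|c|c}
\text{command}&\text{heights read}&\text{new balance}\\ \hline
\text{up}&(H-1,\ H)&\Delta+2\\
\text{down}&(1-H,\ -H)&\Delta-2\\
\text{idle}&(H-1,\ -H)&\Delta\\
\text{floor}&(1,\ H)&\max(\Delta,2)
\end{array}
\]

The tape continues with \emph{records} numbered $i=0,\ldots,T+N$. Each record
has \emph{slots} numbered $q=0,\ldots,2D$, and slot $q$ of record $i$ consists
of the two positions
\[
T+iP+(2q+1)\Lambda\qquad\text{and}\qquad T+iP+(2q+2)\Lambda .
\]
The first is odd and the second is even. We write a command in a slot by
prescribing $h$ at these positions. Slot $D$ of record $i$ holds ``floor''.
For $1\leq q\leq D$, slots $q-1$ and $D+q$ hold ``up'' and ``down'',
respectively, if coordinate $q$ of $\beta_i$ is $1$. Otherwise they both hold
``idle''.

The prescribed positions run from $T$ to $C=T+(T+N+1)P$ in steps of
$\Lambda$. Successive prescribed heights differ by an odd number of absolute
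value less than $\Lambda$. We can therefore join them by a walk that stays in
$[-H,H]$.

The program begins with \emph{passes} numbered $i=0,\ldots,T-1$. Pass $i$ has
stars at both positions of slot $D$ of record $i$. It also has stars at both
positions of slots $q-1$ and $D+q$ of record $i$ whenever coordinate $q$ of
$\alpha_i$ is $1$. These star positions are alternately odd and even, as
required.

Suppose that the shift is $t=jP$, with $1\leq j\leq N$. Then pass $i$ reads
from record $i+j$. Let $\pi=\alpha_i\cdot\beta_{i+j}$. Ignoring idle commands,
the pass reads ``up'' $\pi$ times, then ``floor'', then ``down'' $\pi$ times.
If it starts with balance $\Delta\in\{0,2\}$, then the balance between
commands stays in $[0,2D+2]$, and the pass ends with balance
\[
\max(\Delta+2\pi,2)-2\pi=
\begin{cases}2&\text{if }\pi=0,\\ \Delta&\text{if }\pi\geq1.\end{cases}
\]
Write $F_0(t,\Delta)$ for the balance after all the passes. Since $T\geq N$,
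we obtain
\begin{equation}\label{eq:aligned}
F_0(jP,2)=2,\qquad
F_0(jP,0)=\begin{cases}2&\text{if $\alpha_i\cdot\beta_{i+j}=0$ for some $i$},\\
0&\text{otherwise.}\end{cases}
\end{equation}

For the other starting conditions we need only a rough bound. With any shift
$t\leq T$, the passes read positions at most $2T+TP\leq C$, where $|h|\leq H$.
So each star moves a balance outside $[-H,H]$ one step closer to this
interval, and a balance inside it stays inside. The passes contain at least
$2T$ stars, and initially $|\Delta|\leq t\leq T$. Hence
\begin{equation}\label{eq:rough}
|F_0(t,\Delta)|\leq H.
\end{equation}

\subsection{Cleaning up the other shifts}

Let $u(t)=2$ if $t$ is aligned, and $u(t)=\ell(t)$ otherwise. Both $\ell$ and
$u$ have steps $\pm1$ on $[0,T]$. Define functions $f_1,\ldots,f_{4H}$ and
$f_{4H+2}$ on $[0,T]$ by
\[
(f_{2k-1},f_{2k})=
\begin{cases}
(u+1,\ \ell-2H)&\text{for }1\leq k\leq H,\\
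(\ell-1,\ \ell+2H)&\text{for }H<k\leq2H,
\end{cases}
\qquad f_{4H+2}=\ell+2.
\]
Let $c_k=C+k(T+5H+1)$, so that $c_k\equiv k\pmod 2$. For each of these
functions, prescribe
\[
h(c_k+t)=f_k(t)\qquad(0\leq t\leq T).
\]
The prescribed values have the correct parity and lie in $[-2H,2H+1]$. There
are at least $5H+1$ steps between successive prescribed stretches, so we can
join them by a walk.

Put further stars at $c_1,\ldots,c_{4H}$, and let $\Pi$ have length
$\lambda=c_{4H+2}-2$. The parity conditions hold because the passes contain an
even number of stars. The tape so far has length $\lambda+2+T<J$. Append
letters until each occurs $J$ times. This completes the construction, and (P1)
holds. We have $P=O(D^2)$, $T=O(ND^2)$ and $\lambda=O(TP)=O(ND^4)$, and both
words can be written down in time linear in their lengths.

The star at $c_k$ reads $f_k(t)$. Take the new stars in consecutive pairs.
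Before each pair the balance has the parity of $t$, as do $u(t)$ and
$\ell(t)$. By~\eqref{eq:rough} and induction it also lies in $[-H,H]$. Each of
the first $H$ pairs leaves a balance of at most $u(t)$ unchanged and lowers
any other balance by~$2$. Each of the last $H$ pairs leaves a balance of at
least $\ell(t)$ unchanged and raises any other balance by~$2$. Therefore
\[
F(t,\Delta)=\max\bigl(\ell(t),\ \min(F_0(t,\Delta),u(t))\bigr).
\]
This gives (P2), and together with~\eqref{eq:aligned} it gives (P3) and (P4).
Lemma~\ref{lem:machine} is proved.

\subsection{Enumerating the stable matchings}\label{sec:frame}

The next lemma supplies the shifts. We state it generally enough to use it
again in Section~\ref{sec:geo}.

Divide the women into sets $X$, $W$ and $Y$, and the men into sets $A$ and
$B$, where $|X|=|Y|=|B|=T$ and $|A|=T+|W|$. The men of $A$ and $B$ use,
respectively, the lists
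\begin{equation}\label{eq:L}
L_1:\ X\ W\ Y\qquad\text{and}\qquad L_2:\ Y\ X\ W.
\end{equation}
For $0\leq t\leq T$, allocate to $B$ the first $t$ women of $X$ and the last
$T-t$ women of $Y$, and allocate the other women to $A$. By
Lemma~\ref{lem:serial}, each of the two restricted instances has a unique
stable matching. Let $M_t$ be their union.

\begin{lemma}\label{lem:frame}
Suppose that
\begin{enumerate}[(i)]
\item every woman of $X$ prefers all of $B$ to all of $A$, and
\item if a man of $A$ is matched into $Y$ by some $M_t$, then every woman of
$Y$ prefers him to all of $B$.
\end{enumerate}
Then the stable matchings are exactly $M_0,\ldots,M_T$.
\end{lemma}

\begin{proof}
Let $M$ be stable. By (i) and Lemma~\ref{lem:pigeon}, applied to $B$ and $X$,
all of $B$ is matched into $Y\cup X$. Suppose that $t$ of these men are matched
into $X$. Their partners are the first $t$ women of $X$, since an earlier woman
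with a partner in $A$ would block with one of them.

The other women of $X\cup W$ have partners in $A$, and they precede $Y$ on
$L_1$. By Lemma~\ref{lem:serial}, they have the same partners as in $M_t$.
Hence $M$ and $M_t$ match the same $t$ men of $A$ into $Y$. By (ii), their
partners in $M$ are the first $t$ women of $Y$, since an earlier woman with a
partner in $B$ would block with one of them. So $M$ allocates the women as
$M_t$ does, and $M=M_t$.

Conversely, a pair that blocks $M_t$ must have one member in each restricted
instance. If a man of $A$ prefers a woman allocated to $B$, then she is in $X$
and prefers her partner by (i). If a man of $B$ prefers a woman allocated to
$A$, then she is in $Y$ and prefers her partner by (ii).
\end{proof}

We can now define the instance $I$. The women of $X$ have type~1 and those of
$Y$ have type~2. The women of $W$ are the cells of $w$, and their types are
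their letters. The men of $A$ are the $T+2J$ instructions of the program
\begin{equation}\label{eq:program}
\st^{T}\ \Pi\ \ \one\ \underset{z}{\st}\ \underset{e}{\one}\ \two\ \two\ \ \st^{2J-\lambda-5},
\end{equation}
in which we have given names to two instructions, $z$ and $e$. The men's lists
are~\eqref{eq:L}, and the women's lists are
\[
R_1:\ B\ \widehat R_1\qquad\text{and}\qquad R_2:\ \widehat R_2\ B .
\]
This is a $(2,2)$-list instance with $n=2T+2J=O(ND^4)$. It satisfies the
conditions of Lemma~\ref{lem:frame}, so its stable matchings are
$M_0,\ldots,M_T$.

\begin{lemma}\label{lem:z}
On $A$, the matching $M_t$ is the run of~\eqref{eq:program} on the tape
$\one^{T-t}\,w\,\two^t$. The partner of $z$ has type~$2$ if and only if $t$ is
good.
\end{lemma}

\begin{proof}
The women allocated to $A$ form this tape. The first $T$ stars take the $T-t$
initial ones and the first $t$ cells of $w$. By (P1), $\Pi$ therefore runs on
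$w$ with shift $t$ and initial balance $\ell(t)$. All instructions before the
final stars find cells, so the run is complete, and Lemma~\ref{lem:run}
identifies it with $M_t$.

When $z$ acts, $t+\lambda+1$ cells of $w$ have been taken and the balance is
$F(t,\ell(t))+1$. By (P1), he reads $\ell(t)+2$. If $t$ is not good, then the
balance is $\ell(t)+1$ by (P2) and (P3), and he takes a one. If $t$ is good,
then the balance is $3$ and he reads $2$, so he takes a two.
\end{proof}

\subsection{Stocktaking}\label{sec:stock}

By (P4) and Lemma~\ref{lem:z}, the \OV\ instance has an orthogonal pair if and
only if $z$ has a stable partner of type~2. This already proves
Theorem~\ref{thm:main} for \Part. We now treat the other two problems.

\medskip\noindent\textbf{One tie.}
The men $z$ and $e$ are adjacent on $R_1$. Tie them on this list. A
super-stable matching must be stable in $I$, so it is some $M_t$. A matching
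$M_t$ fails to be super-stable exactly when a woman of type~1 is matched to one
of $z$ and $e$, and the other man prefers her to his partner.

If $z$ takes a one, then $e$ takes a later one, so $e$ prefers the partner of
$z$ and $M_t$ is not super-stable. If $z$ takes a two, then the only woman to
consider is the partner of $e$. She was free when $z$ took the leftmost free
cell, so $z$ does not prefer her. Thus $M_t$ is super-stable exactly when $t$
is good, and a super-stable matching exists exactly when there is an
orthogonal pair.

\medskip\noindent\textbf{Egalitarian matchings.}
Return to the strict instance $I$. To compute the sum of ranks, charge each
person with his or her position on the partner's list. This charge depends
only on the partner's type. For the women of $W$, and for the instructions
$\one$ and $\two$, it is the same in every $M_t$.

Every star other than $z$ is preceded in~\eqref{eq:program} by equally many
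instructions $\one$ and $\two$, so it has the same position on $\widehat R_1$
as on $\widehat R_2$. The position of $z$ is one greater on $\widehat R_1$. Let
$J_1$ be the number of instructions $\one$. The number of stars with partners
of type~1 is then $T-t+J-J_1$. Leaving aside the extra unit for $z$, the
charges vary as follows.
\[
\begin{array}{l|c|c|c}
\text{people}&\text{dearer partner type}&\text{extra charge}&\text{number paying it in $M_t$}\\ \hline
X&2&T&t\\
Y&1&|A|&t\\
B&2&|A|&T-t\\
\text{stars}&1&T&T-t+J-J_1
\end{array}
\]
The total of these extra charges does not depend on $t$. So the sum of ranks
in $M_t$ is a constant, plus $1$ if the partner of $z$ has type~1. An
egalitarian stable matching therefore gives $z$ a partner of type~2 exactly
when there is an orthogonal pair. This completes the proof of
Theorem~\ref{thm:main}.

\begin{remark}
\Tie\ remains quadratically hard under the promise that a solution exists. We
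can run an algorithm for the promise problem until its time bound expires, and
verify any output in linear time.
\end{remark}

\section{Counting}\label{sec:count}

We next prove the following theorem.

\begin{restate}{thm:count}
\Count\ is quadratically hard in the $(2,2)$-list model, even for instances
with at most $n$ stable matchings.
\end{restate}

The instance $I$ always has $T+1$ stable matchings. We will now let the
initial balance vary as well as the shift, and arrange that stability requires
$\Pi$ to restore the initial balance.

\subsection{The instance}

Take $T$, $\Pi$ and $w$ from Lemma~\ref{lem:machine}, and let $S=T/2$ and
$b=J-\lambda/2$. The women are the cells $W$ of $w$, two sets $X'$ and $X''$
of type~1, and three sets $V$, $Y'$ and $Y''$ of type~2. The men of type~2 form
two sets $B'$ and $B''$. Each of these sets, other than $W$, has size $S$. The
men of type~1 are the instructions of
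\begin{equation}\label{eq:program2}
\underbrace{\st^S}_{A'}\ \two^S\ \one^S\ \Pi\ \two^{b}\ \underbrace{\st^{b}}_{A''}.
\end{equation}
There are $n=5S+2J$ people of each sex. For this program, write
$\widehat R_1=A'\,E_1$ and $\widehat R_2=U\,A''\,E_2$. Thus $U$ begins with
$A'$, and consists of the instructions $\two$ and the stars outside $A''$. The
four lists are
\[
\begin{array}{ll@{\qquad\quad}ll}
L_1:&X'\ V\ X''\ W\ Y'\ Y'' & R_1:&B'\ A'\ B''\ E_1\\
L_2:&Y'\ X'\ Y''\ X''\ V\ W & R_2:&U\ B'\ A''\ E_2\ B''.
\end{array}
\]

For $0\leq r,s\leq S$, allocate to the men of type~2 the last $S-r$ women of
$Y'$, the first $r$ of $X'$, the last $S-s$ of $Y''$ and the first $s$ of
$X''$. Allocate the other women to the men of type~1. Let $M_{r,s}$ be the
union of the two matchings given by Lemma~\ref{lem:serial}. Since $B'$
precedes $B''$ on both women's lists, it matches $B'$ into $Y'\cup X'$ and
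$B''$ into $Y''\cup X''$.

\subsection{Enumerating the stable matchings}

\begin{lemma}\label{lem:form}
Every stable matching is some $M_{r,s}$, and matches $Y'$ into $U\cup B'$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pigeon} to the pairs of sets $(A',V)$, $(B',X')$,
$(X',A')$ and $(Y',B')$. In each case the first set is at the top of the list
used by the second. We find that
\begin{enumerate}[(a)]
\item $A'$ is matched into $X'\cup V$,
\item $B'$ is matched into $Y'\cup X'$,
\item $X'$ is matched into $B'\cup A'$, and
\item $Y'$ is matched into $U\cup B'$.
\end{enumerate}
By (a) and (b), no woman of $X''$ has a partner in $B'\cup A'$, so
Lemma~\ref{lem:pigeon} also applies to $(B'',X'')$. Together with (c) and (d),
it shows that $B''$ is matched into $Y''\cup X''$.

Suppose that $r$ men of $B'$ are matched into $X'$ and that $s$ men of $B''$
are matched into $X''$. Among the partners of $X'$, those of type~2 precede
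those of type~1 on $R_1$. By (a), the same holds for the partners of $X''$.
Among the partners of $Y'$, those of type~1 precede those of type~2 on $R_2$,
by (d). The same holds for $Y''$, since $B''$ is last on $R_2$.

All men agree on the order within each of these four sets, so stability gives
the earlier women the better partners. The women are therefore allocated as in
$M_{r,s}$, and Lemma~\ref{lem:serial} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:fixed}
$M_{r,s}$ is stable if and only if $F(r+s,s-r)=s-r$.
\end{lemma}

\begin{proof}
Put $t=r+s$ and $r'=(t-F(t,s-r))/2$. The stated condition is $r'=r$. By (P2)
and (P3), $r'$ is an integer with $0\leq r'\leq t/2\leq S$.

The women allocated to the men of type~1 form the tape
\[
\one^{S-r}\ \two^S\ \one^{S-s}\ w\ \two^r\ \two^s .
\]
Run~\eqref{eq:program2} on it. The first $3S$ instructions take all the cells
before $w$, the first $r$ twos of $w$ and the first $s$ ones of $w$. So $\Pi$
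runs with shift $t$ and initial balance $s-r$. After $\Pi$, exactly
$\lambda/2+r'$ twos of $w$ have been taken. The block $\two^b$ then takes the
remaining twos of $w$ and the first $r'$ cells after $w$. The stars of $A''$
take everything else. The run is complete, so it agrees with $M_{r,s}$ by
Lemma~\ref{lem:run}.

If $r'<r$, then a woman of $Y'$ is matched into $A''$, and $M_{r,s}$ is
unstable by Lemma~\ref{lem:form}. If $r'>r$, then a man of $U$ is matched into
$Y''$. Also $r<S$, so the last woman of $Y'$ is matched into $B'$. These two
people block.

Now suppose that $r'=r$. The type-1 partners of $X'$, $Y'$ and $Y''$ then lie
in $A'$, $U$ and $A''$, respectively, and $A'$ is matched into $X'\cup V$. We
need only consider a man $m$ who prefers to his partner a woman $v$ allocated
to the other type of men.
\begin{itemize}
\item Suppose that $m$ has type~1. Then $v\in X'\cup X''\cup Y'$. If
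$v\in X'$, her partner is in $B'$, at the top of $R_1$. If $v\in X''$, then
$m\notin A'$, so he follows her partner, who is in $B''$. If $v\in Y'$, then
$m$ is matched into $Y''$, so $m\in A''$ and he follows her partner, who is in
$B'$.
\item Suppose that $m$ has type~2. Then $v\in Y'\cup X'\cup Y''$. If
$v\in Y'$, her partner is in $U$, at the top of $R_2$. Otherwise $m\in B''$,
and he follows her partner, who is in $A'$ if $v\in X'$ and in $A''$ if
$v\in Y''$.
\end{itemize}
In every case $v$ prefers her partner, so $M_{r,s}$ is stable.
\end{proof}

The matchings $M_{r,s}$ are distinct. We count the stable ones according to
$t=r+s\in[0,T]$. If $t$ is not aligned, then by (P2) there is exactly one, with
$s-r=\ell(t)$. If $t$ is aligned, then by (P3) the only candidates have
$s-r\in\{0,2\}$. Both are in range, since $2\leq t\leq T-4$. The one with
$s-r=2$ is always stable, and the one with $s=r$ is stable exactly when $t$ is
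not good. If there are $g$ good shifts, the number of stable matchings is
therefore
\[
T+1+N-g\ \leq\ n.
\]
By (P4), this number decides the \OV\ instance. This proves
Theorem~\ref{thm:count}.

\section{Attribute and Euclidean models}\label{sec:geo}

We now transfer the lower bounds to the geometric models. All coordinates will
be integers of absolute value $O(n^2)$.

\begin{restate}{thm:geo}
\Tie, \Egal\ and \Part\ are quadratically hard in the $k$-attribute and
$k$-Euclidean models for $k\geq2$. \Tie\ and \Part\ are quadratically hard in
the $1$-Euclidean model.
\end{restate}

Extra coordinates can be set to zero, so it suffices to treat dimensions one
and two.

\subsection{Two dimensions}

Take the instance $I$, and write $L_i(v)$ and $R_j(m)$ for positions on its
lists. Place a woman $v$ and a man $m$ at
\[
\bigl(n+1-L_1(v),\ n+1-L_2(v)\bigr)\qquad\text{and}\qquad
-\bigl(n+1-R_1(m),\ n+1-R_2(m)\bigr).
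\]
Give a man of type $i$ the $i$th unit vector as his preference vector, and a
woman of type $j$ the negative of the $j$th unit vector. The dot products
reproduce the four lists. For the tie, give $e$ the same first coordinate
as~$z$.

For the Euclidean model, start from the strict instance and replace each
preference vector $p$ by the point $2n^2p$. Its squared distance from a
position $q$ is $4n^4-4n^2\,p\cdot q+|q|^2$. Since $p\cdot q$ is an integer and
$|q|^2\leq2n^2$, the lists are unchanged. The Euclidean case of \Tie\ follows
from the next subsection.

\begin{remark}
Placing the sexes on opposite sides of the origin is the device used
in~\cite{CGM2} to turn marriage instances into roommate instances. With these
coordinates everybody ranks the opposite sex first, so a stable roommate
assignment contains no pair of men: there would also be a pair of women, and a
man and a woman from these pairs would block. The bounds for \Egal\ and \Part\
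thus hold for roommates in two dimensions too.
\end{remark}

\subsection{One dimension}

Here we exchange the roles of cells and instructions. In the setting of
Lemma~\ref{lem:frame}, let $A$ be the $2J$ cells of $w$. The women are
instructions:
\[
X=\st^T,\qquad
W=\Pi\ \ \one\ \underset{z}{\st}\ \underset{e}{\one}\ \ \two^{J+2},\qquad
Y=\one^T.
\]
Then $T+|W|=T+\lambda+J+5=|A|$, as required.

Let $\Omega=10n$. Place the women of $X$ and then $W$ at $1,2,3,\ldots$, and
the $i$th woman of $Y$ at $-\Omega-i$. The men of $A$ have preference point $0$
and those of $B$ have preference point $-\Omega$. This gives the
lists~\eqref{eq:L}.

Place the $i$th man of $B$ at $i$. Place cell $c$ at $\Omega+c$ if it is a one,
and at $-\Omega-c$ if it is a two. The women's preference points, and the
resulting lists, are as follows. Cells are always listed in tape order.
\[
\begin{array}{c|c|l}
\text{instruction}&\text{preference point}&\text{list}\\ \hline
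\st&0&B,\text{ then all cells}\\
\one&\Omega&\text{the ones, then $B$ reversed, then the twos}\\
\two&-\Omega&\text{the twos, then $B$, then the ones}
\end{array}
\]

In $M_t$, the women allocated to $A$ choose in order, by
Lemma~\ref{lem:serial}. Up to and including $e$, this is a run on $w$ that
begins with $T-t$ stars. As in Lemma~\ref{lem:z}, $z$ takes a two exactly when
$T-t$ is good. The last $J+2$ women of $W$ use up all remaining twos, so every
man of $A$ matched into $Y$ is a one. Both conditions of Lemma~\ref{lem:frame}
therefore hold, and the stable partners of $z$ decide the \OV\ instance.

For the tie, move $e$ to the position of $z$. Then $M_t$ fails to be
super-stable exactly when one of these two women prefers the other's partner
to her own. The woman $z$ never does, since she chooses first. The woman $e$
does exactly when $z$ takes a one. So a super-stable matching exists exactly
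when there is a good shift. This proves Theorem~\ref{thm:geo}.

\section{One list is easy}

For completeness we show that two lists are needed on each side.

\begin{restate}{thm:easy}
For fixed $k$, all four problems can be solved in $O(n)$ time in the
$(1,k)$-list and $(k,1)$-list models.
\end{restate}

\begin{proof}
By symmetry, suppose that the men have one list. Carry out the procedure of
Lemma~\ref{lem:serial} with a pointer on each of the $k$ women's lists,
skipping men who have been taken. The pointers only advance, so this finds the
unique stable matching in $O(kn)$ time. For \Tie, do this for both resolutions
of the tie. A super-stable matching exists exactly when the two results agree,
and it is then their common value.
\end{proof}

\section{A barrier for strict lists}

Our last theorem applies the argument of Carmosino et al.~\cite{NSETH}.

\begin{restate}{thm:barrier}
Fix $k_1,k_2$ and $\gamma>1$. Unless the nondeterministic SETH fails, there is
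no deterministic fine-grained reduction, with exponent $\gamma$, from
satisfiability to finding a stable matching in the strict $(k_1,k_2)$-list
model. The same holds for finding the man-optimal stable matching.
\end{restate}

\begin{proof}
We first check in $O(n)$ time whether a given perfect matching $M$ is stable
and man-optimal. For a woman $v$, let $\sigma(v)$ be the first man on her list
who prefers her to his partner, if there is one. For each pair of types
$(i,j)$, scan $L_i$ from the bottom, maintaining the best man on $R_j$ among
the men of type $i$ whose partners have already been passed. These scans give
all values of $\sigma$ in $O(k_1k_2n)$ time.

The matching is stable exactly when no woman $v$ prefers $\sigma(v)$ to
$M(v)$. A stable matching is man-optimal exactly when the partial map
$v\mapsto M(\sigma(v))$ has no cycle. This is the characterisation by exposed
rotations in~\cite[Section~2.5]{GI}, with the sexes exchanged, and it can also
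be tested in linear time.

Now take a reduction, with $\varepsilon=\gamma-1$. Answer each oracle call by
guessing a matching and rejecting unless it passes these tests. Some branch
passes them all, and such a branch decides satisfiability correctly. Accept if
it reports that the formula is unsatisfiable. The calls cost $O(\sum_in_i)$ in
total, so the nondeterministic SETH fails.
\end{proof}

\section*{Appendix --- An Example}

We illustrate Lemmas~\ref{lem:run} and~\ref{lem:frame}, and the effect of the
tie, with a much shorter program than~\eqref{eq:program}. Let $T=2$. Let the
women $v_1,\ldots,v_4$ be the cells of $\one\two\one\one$, and let the men
$a_1,\ldots,a_6$ be the instructions of $\st\st\st\one\st\st$. The lists are
\[
\begin{array}{ll@{\qquad}ll}
L_1:&x_1\ x_2\ v_1\ v_2\ v_3\ v_4\ y_1\ y_2&
R_1:&b_1\ b_2\ a_1\ a_2\ a_3\ a_4\ a_5\ a_6\\
L_2:&y_1\ y_2\ x_1\ x_2\ v_1\ v_2\ v_3\ v_4&
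R_2:&a_1\ a_2\ a_3\ a_5\ a_6\ a_4\ b_1\ b_2 .
\end{array}
\]
The people of type~2 are $b_1$, $b_2$, $v_2$, $y_1$ and $y_2$. There are three
stable matchings.
\[
\begin{array}{c|cccccc|cc}
&a_1&a_2&a_3&a_4&a_5&a_6&b_1&b_2\\ \hline
M_0&x_1&x_2&v_1&v_3&v_2&v_4&y_1&y_2\\
M_1&x_2&v_1&v_2&v_3&v_4&y_1&y_2&x_1\\
M_2&v_1&v_2&v_3&v_4&y_1&y_2&x_1&x_2
\end{array}
\]
The men $a_3$ and $a_4$ play the parts of $z$ and $e$. If they are tied on
$R_1$, then the pair $(a_4,v_1)$ rules out $M_0$ and the pair $(a_4,v_3)$ rules
out $M_2$. The only super-stable matching is $M_1$, which is the only one that
gives $a_3$ a partner of type~2.

\end{document}
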